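# Tunneling in quantum cosmology: particle creation with full back reaction.

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the tunneling of a closed universe coupled to a matter oscillator whose frequency depends on the scale factor. Levkov, Rebbi and Rubakov found numerically that matter is excited until the system reaches the top of the barrier, and left open which classical solution describes this. We construct the solution. It is complex, and it ends on the unstable periodic orbit at the top. For analytic models, including the three studied numerically, we derive the transmitted state from the exact Wheeler–DeWitt equation, with error bounds. We obtain the criterion for climbing, the exponent, the order of the prefactor and the distribution near the top. These results hold when the initial energy lies in an interval below the top that does not shrink with the cosmological constant. For an interaction that switches on abruptly we find the exponent at all energies. In that case the system can also stop partway up the barrier.

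## 1. Introduction and summary.

The quantum birth of a closed universe is commonly described as tunneling in minisuperspace [1,2]. With a cosmological constant $\Lambda$, radiation, and one mode of a conformally coupled scalar field, the Wheeler–DeWitt equation can be brought to the form
$$
\Big[\frac{\Lambda^2}{2}\partial_b^2-U(b)+\epsilon+H(b)\Big]\Psi=0,\qquad H(b)=\frac12\big(-\Lambda^2\partial_\varphi^2+\Omega^2(b)\varphi^2\big). \tag{1}
$$
Here $b$ is the rescaled radius, $\epsilon$ is the rescaled energy of radiation, and $U$ is a barrier of height $U_0$. The constant $\Lambda$ acts as Planck's constant. Without the oscillator, the transmission coefficient is of order $e^{-2S(\epsilon)/\Lambda}$, where
$$
S(E)=\int_{U>E}\sqrt{2(U-E)}\,db
$$
is the instanton action.

Matter energy enters eq. (1) with the same sign as $\epsilon$, so exciting the oscillator lowers the barrier. Rubakov [2] observed that the expansion about the instanton may therefore fail. Levkov, Rebbi and Rubakov [3] solved eq. (1) numerically for localized $U$ and $\Omega^2=\omega^2+M^2f(b)$. Unless $M$ was small, the transmitted wave had total matter energy near $U_0$, and its logarithm scaled as $1/\Lambda$. They conjectured that a second classical solution takes over from the instanton abruptly as $M$ grows, but did not find it.

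Later work concentrated on the choice of initial state. Hong, Vilenkin and Winitzki showed that, for constant $\Omega$, the excited components of a prescribed squeezed state come to dominate under the barrier [4]. For variable $\Omega$ they constructed a special Gaussian state with negligible back reaction [5]; see also Refs. [6,7]. To our knowledge, creation from the vacuum with strong back reaction has not been solved analytically.

In this paper we solve it, keeping the boundary conditions of Ref. [3]. Let $\kappa^2=-U''$ and $\Omega_0=\Omega$ at the top of the barrier. Let $\zeta$ be the ratio of Bogoliubov coefficients generated while the universe rolls up to the top (section 2). The outcome is decided by
$$
\lambda=|\zeta|\,e^{2\pi\Omega_0/\kappa}. \tag{2}
$$
For $\lambda<1$ the instanton exponent is correct. For $\lambda>1$ a number of quanta of order $1/\Lambda$ is created, and the transmitted flux passes within $O(1)$ levels of the top. We construct the corresponding classical solution in section 3.1. Theorem 1 in section 3.2 shows that it governs the exact wave function.

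Theorem 1 requires $U_0-\epsilon\le\delta_0$, with $\delta_0$ independent of $\Lambda$. We do not estimate $\delta_0$, so we do not claim that it covers the value $\epsilon=0.27U_0$ used in most of Ref. [3]. In section 3.3 we remove this restriction for a frequency that jumps in front of the barrier (Theorem 2). With the Gaussian barrier of Ref. [3], the final energy then rises continuously with the coupling, so an abrupt transition is not a general feature. We do not treat the quartic potential of the unmodified model or infinitely many modes.

Several ingredients come from quantum mechanics. Complex trajectories ending on an unstable orbit were studied by Bezrukov and Levkov [8], and the associated extra factor $\hbar^{1/2}$ by Levkov, Panin and Sibiryakov [9]. Transmission across a saddle was related to a complex return map by Creagh [10], and to quantum normal forms by Waalkens, Schubert and Wiggins [11]. Analytic normal forms in the Heisenberg algebra were studied by Garay [12]. The present problem needs, in addition, two-sided bounds on the exponentially small tail of the created state, because this tail carries all the transmitted flux. The proofs are given in Appendices A and B.

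## 2. The model and the linearized solution.

### 2.1 Class of models.

We assume the following.

* $U$ and $\Omega$ are analytic in a strip around the real axis, and in a sector around a half-line $(-\infty,b_2]$. In these regions $U$ and $\Omega-\omega$ are $O(e^{-\gamma|{\rm Re}\,b|})$, with $\gamma,\omega>0$.
* On the real axis $U$ is real and $\Omega>0$. The function $U$ attains its maximum $U_0>0$ only at $b=0$, and $U''(0)=-\kappa^2<0$.

The Gaussian potential and the three interaction functions $f_1,f_2,f_3$ of Ref. [3] satisfy these conditions. We put
$$
\delta=U_0-\epsilon,\qquad p(b)^2=2\big(U_0-U(b)\big),
$$
and choose the analytic branch with $p\simeq-\kappa b$ near the top.

A wave of unit flux, with the oscillator in its ground state, comes in from $b=-\infty$. Nothing comes in from $+\infty$. The interaction vanishes at infinity, so this vacuum is unambiguous. We denote the transmitted flux by $T$. Expanding waves are written as $e^{-ikb/\Lambda}$, which differs from Ref. [3] by complex conjugation. The notation $X\asymp Y$ means that $X/Y$ is bounded above and below by positive constants.

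### 2.2 The threshold parameter.

Let $b_s(t)<0$ solve $\dot b_s=p(b_s)$. This trajectory approaches the top as $t\to+\infty$. Consider the solution of
$$
\ddot\varphi+\Omega^2(b_s(t))\,\varphi=0 \tag{3}
$$
that behaves as $e^{i\omega t}$ in the past. In the future it behaves as $\alpha e^{i\Omega_0t}+\beta e^{-i\Omega_0t}$. We define $\zeta=\beta/\alpha$. Conservation of the Wronskian gives $|\zeta|<1$.

Both regimes occur in each model of Ref. [3]. Clearly $\lambda\to0$ as $M\to0$. For $M\to\infty$, note that $f(b_s(t))\simeq{\rm const}\cdot e^{gt}$ in the past, with $g>0$. After a shift of time, eq. (3) tends to $\ddot\varphi+(\omega^2+e^{gt})\varphi=0$. The required solution is the Bessel function $J_{2i\omega/g}(2e^{gt/2}/g)$, whose two late-time components have the ratio $e^{-2\pi\omega/g}$. The later evolution is adiabatic, because $f>0$ has bounded logarithmic derivatives. Hence $|\zeta|\to e^{-2\pi\omega/g}$ while $\Omega_0\to\infty$, and $\lambda>1$ for all large $M$.

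## 3. Semiclassical analysis.

### 3.1 Classical solutions.

The equations of motion and the constraint are
$$
\ddot b=-U'+\Omega\Omega'\varphi^2,\qquad \ddot\varphi=-\Omega^2\varphi,\qquad H-\tfrac12\dot b^2+\tfrac12p^2=\delta . \tag{4}
$$
The point $b=\varphi=0$ is an equilibrium with exponents $\pm\kappa$ and $\pm i\Omega_0$. It is the analogue of the Einstein static universe.

By the theorem of Moser and Rüssmann [13], an analytic Hamiltonian with two degrees of freedom has a convergent normal form at such a point. Thus there are analytic canonical coordinates $(s,u,w,\bar w)$ in which the constraint depends only on $N=\bar ww$ and $J=su$:
$$
\mathcal K(N,J)=\Omega_0N+\kappa J+\dots=\delta .
$$
At real points $s,u$ are real and $\bar w=w^*$. The reflection $\varphi\to-\varphi$ changes the signs of $w$ and $\bar w$. The motion is
$$
w\propto e^{-i\mathcal K_Nt},\qquad \bar w\propto e^{i\mathcal K_Nt},\qquad s\propto e^{-\mathcal K_Jt},\qquad u\propto e^{\mathcal K_Jt},
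$$
where subscripts denote derivatives.

We solve the constraint as $J=J(N)$. Real trajectories are reflected if $J>0$ and pass over the barrier if $J<0$. On the invariant plane $\varphi=0$, integration of $u\,ds$ around a complex period gives $\pi J(0)=S(\epsilon)$. The function $J$ has one small zero,
$$
J(N_*)=0,\qquad N_*=\delta/\Omega_0+O(\delta^2).
$$
The circle $s=u=0$, $|w|^2=N_*$ is a real unstable periodic orbit.

The ground state corresponds to complex solutions with only one frequency in the past, $\varphi\simeq{\rm const}\cdot e^{i\omega t}$ [14]. We call them vacuum solutions. Those of small amplitude cut a real section $s=s_0$ of the incoming branch along an analytic curve (see A.4),
$$
w=\zeta_0\bar w+O(\bar w^3),\qquad |\zeta_0|=|\zeta|+O(\delta).
$$
On this curve $N=\zeta_0\bar w^2+O(\bar w^4)$. If $\zeta\ne0$, this relation can be inverted for $\bar w^2$. Then
$$
w/\bar w=Z(N) \tag{5}
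$$
is analytic near $N=0$, and $Z(0)=\zeta_0$. So for each small $N$ there is exactly one small vacuum solution, up to time translation and $\varphi\to-\varphi$. For real $N$, the modulus $|Z|$ does not depend on $s_0$.

**The climbing solution is the vacuum solution with $N=N_*$.** It has $u=0$. Continue it from the section through the imaginary time
$$
\tau_*=-\frac{\ln|Z(N_*)|}{2\mathcal K_N},
$$
after which $\bar w=w^*$, and then along real time. The coordinate $s$ is complex but decays. The solution therefore tends to the real periodic orbit at the top and never leaves the barrier.

Define
$$
F(N)=\int_0^N\ln|Z(N')|\,dN'-2\pi\max\{J(N),0\}. \tag{6}
$$
If $w=\sqrt Ne^{-i\Theta}$, the first term is $2\,{\rm Im}\int\Theta\,dN$, the action for creating the quanta. The second term is the action for crossing the remaining barrier. For small $N$,
$$
F'(N)=\ln\lambda+O(\delta)\quad(N<N_*),\qquad F'(N)=\ln|Z(N)|<0\quad(N>N_*). \tag{7}
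$$

This explains why the solution is easy to miss. A vacuum solution with $0<N<N_*$ crosses the barrier in the imaginary time $\pi/\mathcal K_J$ and emerges with $|w/\bar w|=e^{F'(N)}$. It can be real behind the barrier only if $F'(N)=0$. For $\lambda>1$ and small $\delta$ there is no such point: the maximum of $F$ is at the corner $N_*$.

### 3.2 The transmitted wave.

**Theorem 1.** *Let $\zeta\neq0$. For every sufficiently small $r>0$ there are $\delta_0,N_0,c>0$ such that the following holds, uniformly for $0<\delta\le\delta_0$ and small $\Lambda$. The transmitted state is*
$$
\sum_{n\ {\rm even},\ \Lambda n\le N_0}t_nv_n+O(e^{-c/\Lambda}),\qquad |t_n|^2=\frac{|c_n|^2}{1+e^{2\pi x_n}}, \tag{8}
$$
*where the $v_n$ are orthonormal outgoing waves, $|c_0|\asymp1$, and*
$$
\Big|\frac{c_{n+2}}{c_n}\Big|=\sqrt{\frac{n+1}{n+2}}\;|Z(\Lambda n)|\,\big(1+O(\Lambda)\big), \tag{9}
$$
$$
x_n=\frac{J(\Lambda n)}{\Lambda}+O(1),\qquad x_{n+1}-x_n=J'(\Lambda n)+O(\Lambda). \tag{10}
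$$
*At $b=r$ the wave $v_n$ occupies the levels $n(1+O(r))$ of $H(r)$, up to exponentially decreasing tails and an error $O(e^{-c/\Lambda})$.*

We decrease $\delta_0$ so that $N_*<N_0/2$ and $2S(\epsilon)<c$. The error in eq. (8) is then exponentially smaller than $t_0$. Multiplying the ratios (9), we obtain
$$
|t_n|^2\asymp(n+1)^{-1/2}\,e^{F(\Lambda n)/\Lambda}. \tag{11}
$$
This is semiclassical scaling of the kind observed in Ref. [3]. Now fix a small $\delta$ and let $\Lambda\to0$. By eqs. (7) and (11), $|t_n|^2$ decreases geometrically away from the maximum of $F$.

*If $\lambda<1$,* the flux is carried by $n=O(1)$, and $T\asymp e^{-2S(\epsilon)/\Lambda}$.

*If $\lambda>1$,* the flux is carried by $n=N_*/\Lambda+O(1)$, and
$$
T\asymp\sqrt\Lambda\;e^{\Gamma/\Lambda},\qquad \Gamma=\int_0^{N_*}\ln|Z|\,dN=\frac{\delta}{\Omega_0}\ln|\zeta|+O(\delta^2). \tag{12}
$$
The exponent exceeds $-2S(\epsilon)$ by $(\delta/\Omega_0)\ln\lambda+O(\delta^2)$. At $b=r$ the oscillator has energy $\delta(1+O(r))$, which is the energy needed to reach the top.

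In the second case, eqs. (8)–(10) also give the shape of the peak. For bounded $x_n$,
$$
|t_n|^2\propto\frac{e^{2\pi\eta x_n}}{1+e^{2\pi x_n}}\,\big(1+o(1)\big),\qquad \eta=\frac{\ln|Z(N_*)|}{2\pi J'(N_*)}\in(0,1). \tag{13}
$$
The number $\eta$ is the ratio of $\tau_*$ to the crossing time $\pi/\mathcal K_J$. The peak is a bounded number of levels wide. This supports the proposal of Ref. [3] that the discreteness of the levels causes the oscillations in $\Lambda$ seen there.

### 3.3 Abrupt interaction at arbitrary energy.

We now replace the assumptions of section 2.1. For $b<b_0$, let $U=0$ and $\Omega=\omega$. For $b>b_0$, let $\Omega=\Omega_0\ne\omega$, and let $U$ be a smooth, exponentially decaying hump with a single nondegenerate maximum. Then
$$
|\zeta|=\frac{|\Omega_0-\omega|}{\Omega_0+\omega}\equiv e^{-2\Omega_0\tau_c}.
$$

**Theorem 2.** *For all $\omega$, $\Omega_0$ and all $\epsilon$ with $\max\{0,U(b_0+0)\}<\epsilon<U_0$,*
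$$
\lim_{\Lambda\to0}\Lambda\ln T=-2\min_{\epsilon\le E\le U_0}\big[\tau_c(E-\epsilon)+S(E)\big]. \tag{14}
$$
*The fraction of the transmitted flux whose total matter energy lies outside a given neighbourhood of the minimizers is exponentially small.*

The competition in eq. (14) is the one found in Ref. [4] for a prescribed squeezed state. Here the state is created dynamically. The theorem shows that neither the recoil of the scale factor nor repeated reflection between the jump and the barrier changes the exponent.

Let $\tau(E)=-S'(E)$ be the Euclidean crossing time. For $U=e^{-b^2/2}$, the ratio $-U'/b$ decreases with $|b|$. Hence $\tau$ decreases strictly with $E$, down to $\tau(U_0)=\pi$, and there are three regimes:

| Coupling | Final matter energy |
|---|---|
| $\tau_c\ge\tau(\epsilon)$ | $E=\epsilon$ |
| $\pi<\tau_c<\tau(\epsilon)$ | the root of $\tau(E)=\tau_c$ |
| $\tau_c\le\pi$ | $E=U_0$ |

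The last condition is $\lambda\ge1$, now for every $\epsilon$. The energy is continuous across both thresholds. If instead $\tau$ increases strictly with $E$, the bracket in eq. (14) is concave. The energy then jumps from $\epsilon$ to $U_0$ at $\tau_c=S(\epsilon)/(U_0-\epsilon)$, which is the behaviour conjectured in Ref. [3].

The classical solution is elementary here. For $\Omega_0>\omega$, the field $\varphi_0e^{i\omega t}$ reaches the jump at $t=0$ and becomes a multiple of $\cos\Omega_0(t-i\tau_c)$. For real $\varphi_0$ it is real after the imaginary time $\tau_c$. In the middle regime the scale factor crosses the barrier in the same time.

## Appendix A. Proof of Theorem 1.

We choose constants in this order: a small $r$ and a large negative $b_1$, then a small radius $\rho$, then a small cutoff $\nu$. Finally $\delta$, $\Lambda$ and, for a channel number $n$, the product $\Lambda n$ are taken small.

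A quantity is *negligible* if it is $O(e^{-c/\Lambda})$ for some fixed $c>0$. It is *tempered* if, for each $c>0$, it is $O(e^{c/\Lambda})$ once $\delta,\Lambda,\Lambda n$ are small enough. A vector $v$ is *localized* if $\|e^{\theta\hat n}v\|$ is tempered for some fixed $\theta>0$. Here $\hat n=a^\dagger a$.

### A.1 Evolution along the real axis.

Use the eigenbasis of $H(b)$, and put $z=\sqrt\Lambda a$, $\bar z=\sqrt\Lambda a^\dagger$, $I=\bar zz$. Equation (1) becomes
$$
D^2\Psi+Q\Psi=0,\qquad D=\Lambda\partial_b+G, \tag{15}
$$
$$
G=\frac{\Omega'}{4\Omega}(z^2-\bar z^2),\qquad Q=p^2-2\delta+\Omega(2I+\Lambda).
$$
We also consider its truncation to the levels $0,\dots,L=[\nu/\Lambda]$. The truncated $z,\bar z$ have norm at most $\sqrt\nu$.

Let $\tilde Q=Q+3\delta j(b)$, where $j$ is a smooth bump equal to 1 near $b=0$. Put
$$
\xi_\pm=\tfrac12\big(\tilde Q^{1/4}\Psi\pm i\tilde Q^{-1/4}D\Psi\big).
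$$
The equation for $\xi_\pm'$ contains the anti-Hermitian terms $\mp i\tilde Q^{1/2}/\Lambda$ and $-G/\Lambda$. Its other terms come from $\tilde Q'/\tilde Q$, from $\delta j\tilde Q^{-1/2}/\Lambda$, and from $(\tilde Q^{\pm1/4}G\tilde Q^{\mp1/4}-G)/\Lambda$. They are band matrices of norm at most $C\Lambda^{-1}(\sqrt\delta+\sqrt\Lambda)e^{-\gamma|b|}$.

For $0\le\theta\le1$, the Hermitian part of $e^{\theta\hat n}Ge^{-\theta\hat n}/\Lambda$ is bounded by $C\theta|\Omega'|(\hat n+1)$. We compensate it by letting $\theta$ decrease at the rate $C\theta|\Omega'|$. Then $\|e^{\theta\hat n}\xi\|$ grows at most by the tempered factor $\exp[C(\sqrt\delta+\sqrt\Lambda)/\Lambda]$. This holds in either direction and uniformly in $L$, so it also holds without truncation.

Thus the propagator is tempered and preserves localization. By Duhamel's formula, truncation has a negligible effect on localized data. All terms except the free evolution are integrable at infinity on such data. So asymptotic amplitudes exist, and by density the transfer matrix is bounded and invertible.

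Since eq. (15) is real, the transfer matrix has the form
$$
\begin{pmatrix}y_{\rm out}\\ y_{\rm in}\end{pmatrix}=\begin{pmatrix}A&\bar W\\ W&\bar A\end{pmatrix}\begin{pmatrix}x_{\rm in}\\ x_{\rm out}\end{pmatrix},
$$
with $x$ on the left of the barrier and $y$ on the right. Flux conservation gives
$$
A^*A=1+W^*W,\qquad AA^*=1+\overline{WW^*},\qquad x_{\rm in}=A^*y_{\rm out}-W^*y_{\rm in}.
$$
The tunneling problem therefore has a unique solution, with transmission operator
$$
\mathsf t=(A^*)^{-1}=A(1+W^*W)^{-1}. \tag{16}
$$

### A.2 Noncommutative power series.

Consider series of words in two letters $z,\bar z$, with norm $\|X\|_\rho=\sum|{\rm coefficient}|\,\rho^{\rm length}$. They form a Banach algebra $\mathcal F$, with $z^*=\bar z$. For $\sqrt\nu\le\rho/20$, substitution of the truncated matrices is a homomorphism $X\mapsto\hat X$. The *charge* of a word is the number of letters $\bar z$ minus the number of letters $z$.

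Let $\mathcal A$ be the quotient of $\mathcal F$ in which $\hbar=z\bar z-\bar zz$ is central. We use the quotient norm in each degree and put $\{X,Y\}=[X,Y]/\hbar$. Making the letters commute gives the *symbol* of a series and turns this bracket into the Poisson bracket. We need four facts.

**(i)** The Leibniz rule gives, degree by degree,
$$
\|\{X,Y\}\|_\rho\le\partial_\rho\|X\|_\rho\;\partial_\rho\|Y\|_\rho .
$$
If $\chi$ starts in degree two, the equation $\dot X=\{X,\chi\}+R$ can be solved degree by degree. The solution obeys $\frac d{dt}\|X\|_{\rho(t)}\le\|R\|_{\rho(t)}$, provided $\dot\rho\le-\partial_\rho\|\chi\|_\rho$.

**(ii)** If $K$ has charge zero and $X$ has charge $k$, then
$$
\|\{K,X\}\|_\rho\le|k|\,\rho^{-1}\partial_\rho\|K\|_\rho\;\|X\|_\rho . \tag{17}
$$
Indeed, a word of charge $k>0$ factors as $X_0\bar zX_1\cdots\bar zX_k$, with each $X_i$ of charge zero. Words of charge zero are polynomials in $I$ and $\hbar$, so they commute with $K$. Only the $k$ displayed letters contribute. The case $k<0$ is the same.

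**(iii)** An identity in $\mathcal A$ holds for the hatted matrices, with $\hbar=\Lambda$, up to a negligible error on localized vectors. Indeed, words of length at most $L/2$ acting on levels at most $L/2$ do not feel the truncation. Longer words contribute at most $20^{-L/2}$ times their norm.

To define $\hat X$ for $X\in\mathcal A$, we choose representatives linearly and compatibly with $*$. The space of given degree $d$ and given charge has dimension at most $d+1$. Lifting an Auerbach basis therefore costs at most a factor $d+1$, which is absorbed by decreasing $\rho$.

**(iv)** Let $X$ start in degree two. Estimating the first and last letter of each word separately, we get
$$
|\langle v,\hat Xv\rangle|\le\Lambda\rho^{-2}\|X\|_\rho\,\langle v,(\hat n+1)v\rangle . \tag{18}
$$
Conjugation by $e^{\theta\hat n}$ multiplies a word of charge $k$ by $e^{k\theta}$. Let $\Lambda\dot v=\hat X(t)v$, with $\mu=\int\rho^{-2}\|X\|_\rho\,dt$ bounded. Differentiating the weighted norm gives
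$$
\|e^{\theta'\hat n}v_{\rm final}\|\le C\|e^{\theta\hat n}v_{\rm initial}\|,\qquad \theta'=\theta-C\mu,\qquad |\theta|,|\theta'|\le1. \tag{19}
$$
If $X^*=-X$, only the differences $e^{k\theta}-1$ contribute. For $\theta>0$ we may then take $\theta'=\theta e^{-C\mu}$ and omit terms of charge zero from $\mu$. Such unitary flows preserve localization.

### A.3 Separation of the two waves.

We work in a neighbourhood of the half-lines $b\le-r$ and $b\ge r$, of the circle $|b|=r$, and of a sector with vertex $b_1$. There $p$ is bounded away from zero. The substitution $iD\Psi=P\Psi$ leads to
$$
P^2+i\Lambda P'+i[G,P]=Q. \tag{20}
$$
We solve this in $\mathcal F$. Put $P=P_0+y$, where $P_0=p\sqrt{Q/p^2}$ is given by the binomial series. Then
$$
2py=-(P_0-p)y-y(P_0-p)-y^2-i[G,P_0+y]-i\Lambda(P_0+y)'.
$$
Iterate this equation in the supremum norm with weight $e^{\gamma|{\rm Re}\,b|}$. As in Ref. [15], shrink the domain by $C\Lambda$ at each step and use Cauchy's estimate for the derivative. For large $C$ and small $\rho,\delta$, each step halves the difference of successive iterates. After ${\rm const}/\Lambda$ steps the residual in eq. (20) is $O(e^{-c_1/\Lambda})$ in the weighted norm. The constant $c_1$ is independent of $\nu$.

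Let $P^\#(b)=P(b^*)^*$. Then $-P^\#$ also solves eq. (20) to this accuracy. Define
$$
\Psi=\Psi_++\Psi_-,\qquad iD\Psi=\hat P\Psi_+-\hat P^\#\Psi_-,\qquad \psi_\pm=\hat P_1^{1/2}\Psi_\pm,
$$
where $P_1=(P+P^\#)/2$. Up to matrices of norm $O(e^{-c_1/\Lambda-\gamma|{\rm Re}\,b|})$, the truncated equation splits into
$$
i\Lambda\psi_\pm'=\hat Y_\pm\psi_\pm,\qquad \hat Y_\pm=\pm p+O(\nu). \tag{21}
$$
Here
$$
Y_+=P_1^{1/2}(P-iG)P_1^{-1/2}+i\Lambda(P_1^{1/2})'P_1^{-1/2},
$$
and $Y_-$ is obtained by replacing $P$ with $-P^\#$. On both sides of the barrier, $\psi_+$ moves towards the top.

Subtracting the equations (20) for $P$ and $-P^\#$ shows that $Y_\pm=Y_\pm^\#$ to the same accuracy. We symmetrize to make this exact. The series $Y_+$ is even, and its symbol is
$$
\sqrt{p^2+2(\Omega I-\delta)}-iG+O(\Lambda). \tag{22}
$$
The leading part of eq. (22) generates the classical motion (4), with $b$ as time and $z=(\Omega\varphi+i\dot\varphi)/\sqrt{2\Omega}$.

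### A.4 Normal form.

Remove the constant term of $Y_+$, which contributes only a scalar factor. Write the equation for $\psi_+$ as $\Lambda\partial\psi=-(\hat K+\hat R)\psi$, in two settings.

**(a)** On the circle $b=-re^{i\vartheta}$, take $\partial=\partial_\vartheta$ and $K=\varpi I$ with $\varpi=\Omega_0/\kappa$. Then $\|R\|_\rho=O(r)\rho^2$.

**(b)** In the sector, take $\partial=\partial_b$, and let $K$ be the limit of the generator at $-\infty$. It has charge zero and is close to $\varpi I$, with $\varpi=i\omega/\sqrt{2U_0}$. Here $\|R\|_\rho=O(e^{\gamma{\rm Re}\,b})\rho^2$.

For functions with values in $\mathcal A$, we take the supremum separately in each degree and charge, with weight $e^{\gamma{\rm Re}(b_1-b)}$ in case (b). In case (a), let $\langle R\rangle$ be the angular mean of the charge-zero part of $R$. In case (b), let $\langle R\rangle=0$.

We first solve
$$
\partial\chi+\{K,\chi\}=\langle R\rangle-R. \tag{23}
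$$
On charge $k$ the main operator is $\partial+k\varpi$. Its inverse is bounded by $C/(1+|k|)$. In case (a) this follows from the periodic Green function; for $k=0$ we take the primitive with zero mean. In case (b) we integrate to infinity along a ray tilted so that the kernel decays. By eq. (17), the rest of $K$ is a small relative perturbation. Hence $\|\chi\|_\rho+\|\partial\chi\|_\rho\le C\|R\|_\rho$.

The substitution $\psi\to e^{t\chi/\Lambda}\psi$ replaces $R$ by $X_t$, where
$$
\dot X_t=\langle R\rangle-R+\{X_t,\chi\},\qquad X_0=R.
$$
At $t=1$ we obtain $K_{\rm new}=K+\langle R\rangle$ and $R_{\rm new}=\int_0^1\{X_t,\chi\}dt$. By (i) and Cauchy's estimate,
$$
\|R_{\rm new}\|_{\rho-3d}\le Cd^{-2}\|R\|_\rho^2\qquad\text{if}\quad C\|R\|_\rho\le d^2 .
$$
We iterate with $d_l=2^{-l}\rho/12$. The iteration converges at radius $\rho/2$, and $\sum_l\|\chi_l\|\le C\|R\|$. The remainder disappears, leaving a constant $K$ of charge zero.

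The symmetry $Y_+=Y_+^\#$ is preserved at each step, because the solution of eq. (23) is unique. So the $\chi_l$ are anti-Hermitian at real $b$, and the matrix
$$
V=e^{\hat\chi_1/\Lambda}e^{\hat\chi_2/\Lambda}\cdots
$$
is unitary there. We call it $V_{\rm a}(\vartheta)$ or $V_{\rm b}(b)$ in the two cases. In case (b) we keep the original representative of $K$.

Let $K_n=\langle n|\hat K|n\rangle$. We claim that $(\Lambda\partial+\hat K_{\rm initial}+\hat R_{\rm initial}-K_n)V|n\rangle$ is negligible. It is a convergent sum of terms, each consisting of a partial product of exponentials, an error of type (iii), and the remaining product acting on $|n\rangle$. By eq. (19), the last vector has norm at most $Ce^n$ with the weight $e^{\hat n/2}$. The error of type (iii) is then $O(\Lambda^{-1}e^{n-L/4})$. By eq. (18), the partial product has norm at most $e^{\mu(L+1)}$, with $\mu<1/8$. This proves the claim. In case (b) the error also decays as $e^{\gamma b}$.

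**Classical limit.** The construction commutes with taking symbols. It is a uniform limit of analytic maps of the initial $K$ and $R$, so it depends on them in a Lipschitz way. All symbols therefore differ by $O(\Lambda)$ from those obtained from the leading part of eq. (22).

In case (b), the line $z=0$ in the new classical coordinates consists of the small vacuum solutions. Its image under the flow is the analytic curve used in section 3.1.

In case (a), the classical map around the circle becomes $z\to ze^{-2\pi K'(I)}$. In the coordinates of section 3.1 this circuit is $s\to se^{2\pi i}$, so the same map is $w\to we^{2\pi J'(N)}$. Any analytic invariant of this hyperbolic map is a function of $I$. Both coordinate systems are real and canonical, so comparison of areas gives $N=I$. The conjugate angles then differ by a real function of $N$. Thus $K'=-J'$, and $|Z(N)|$ is the same in both systems for real $N$. Below, $Z$ refers to the coordinates $z,\bar z$.

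Finally, restore the scalar factor. Up to $O(\Lambda)$ in the action, its integral around the circle gives $e^{2S(\epsilon)/\Lambda}$. A word of charge zero acts on $|n\rangle$ as a product of factors $\Lambda(n+{\rm integer})$. Hence $K_n$ and $(K_{n+1}-K_n)/\Lambda$ equal the classical $K$ and $K'$ at $\Lambda n$, up to $O(\Lambda)$.

By eq. (18), the propagator without its scalar factor is bounded for increasing $\vartheta$, so errors are not amplified. Therefore the evolution (21) along the half circle maps
$$
V_{\rm a}(0)|n\rangle\ \longmapsto\ e^{\pi x_n}\,V_{\rm a}(\pi)|n\rangle, \tag{24}
$$
up to a phase and a negligible error, with real $x_n$ obeying eq. (10).

### A.5 Passage around the top.

We now show that eq. (24) describes an exact solution of the truncated equation. Put $\sigma=\int_0^bp\,db$, and remove the factor $e^{-i\sigma/\Lambda}$ from both $\psi_\pm$. On the half circle, ${\rm Im}\,\sigma\simeq-\frac12\kappa r^2\sin2\vartheta$ has one minimum $\vartheta_1$ and one maximum $\vartheta_2>\vartheta_1$.

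The decoupled propagator of $\psi_+$ is bounded by $e^{C\nu/\Lambda}$ in both directions. That of $\psi_-$ has the same bound in the direction of increasing ${\rm Im}\,\sigma$. We choose $\nu$ so that $C\nu\ll c_1$.

Take a decoupled solution $\psi_+$ of unit norm at $\vartheta=0$. Consider the exact solution that agrees with it at $\vartheta_1$ and has $\psi_-(\vartheta_1)=0$. Integrating from $\vartheta_1$ towards $0$ and towards $\vartheta_2$, we find that the two differ by $O(e^{-c_1/2\Lambda})$.

The exact solution is analytic in the disc, so by A.1 it is tempered at $b=r$. On $[\vartheta_2,\pi]$, integrate $\psi_-$ backwards from $\pi$ and $\psi_+$ forwards from $\vartheta_2$. The maximum $m$ of their norms obeys
$$
m\le e^{C\nu/\Lambda}\big(1+e^{-c_1/\Lambda}m\big).
$$
Hence $m\le2e^{C\nu/\Lambda}$, and $\psi_+$ follows the decoupled solution up to $b=r$, with negligible error. At $b=-r$ the wave $\psi_-$ is negligible. So the half circle computes the block $W$ of the transfer matrix.

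Transport $V_{\rm a}(0)|n\rangle$ to $-\infty$, and $V_{\rm a}(\pi)|n\rangle$ to $+\infty$, by the unitary evolution (21). This gives orthonormal localized vectors $e_n$ and $e_n'$. With a suitable choice of phases, and up to negligible errors,
$$
We_n=e^{\pi x_n}e_n',\qquad W^*e_n'=e^{\pi x_n}e_n. \tag{25}
$$
The second relation follows from the first. Indeed, $W^*e_n'$ is localized, so by (iv) its components along $e_m$ with $\Lambda m$ above any fixed constant are negligible.

The vector $Ae_n$ is localized, and it is an approximate eigenvector of $AA^*$ with eigenvalue $1+e^{2\pi x_n}$. Expand it in the approximate eigenvectors $v_m=\overline{e'_m}$. By eq. (10) the inverse gaps are tempered, so only $m=n$ survives. Equation (16) gives
$$
\mathsf te_n=(1+e^{2\pi x_n})^{-1/2}v_n,
$$
up to a phase and a negligible error. This proves eq. (8), with $c_n=\langle e_n|0\rangle$.

At $b=r$, the wave $v_n$ is the complex conjugate of $\hat P_1^{-1/2}V_{\rm a}(\pi)|n\rangle$, up to a phase and a negligible error. Equation (19), with $\theta=\pm1/2$ and $\mu=O(r)$, gives the last statement of the theorem.

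### A.6 The tail of the created state.

It remains to prove eq. (9). Up to a phase and a negligible error, the vector $(c_n)$ equals
$$
\mathbf c=V_{\rm a}(0)^{-1}\,\mathcal U\,V_{\rm b}(b_1)|0\rangle,
$$
where $\mathcal U$ is the evolution (21) from $b_1$ to $-r$. This is a unitary flow with an even generator $X$ and bounded $\mu$. Hence $\mathbf c$ has only even components, $\|\mathbf c\|=1$, and $\|e^{\theta\hat n}\mathbf c\|\le C$ for some $\theta>0$.

Transport $z$ along this flow by $\dot{\mathsf a}=\{X,\mathsf a\}$. By (i), the result is a convergent odd series. By (iii), $\hat{\mathsf a}\,\mathbf c$ is negligible. After normalization,
$$
\mathsf a=z-\zeta_1\bar z+(\text{degree}\ge3),\qquad \zeta_1=\zeta_0+O(\Lambda).
$$
The classical limit of $\mathsf a$ vanishes on the curve (5). Row $n+1$ of the equation for $\mathbf c$ reads
$$
c_{n+2}=\zeta_1g_nc_n+\sum_k\varepsilon_{nk}c_{n+2k}+\text{negligible},\qquad g_n=\sqrt{\frac{n+1}{n+2}}. \tag{26}
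$$
Substituting $z=\sqrt{NZ}$ and $\bar z=\sqrt{N/Z}$ into the classical equation gives, in the same way,
$$
Z=\zeta_0+\sum_k\varepsilon_k(N)Z^k. \tag{27}
$$

A word of length $d\ge3$ contributes to one $\varepsilon_{nk}$, with $|k|\le d$. Its contribution is at most $\Lambda(n+4)\nu^{(d-3)/2}$. For $n,d\le L/3$, it differs from the classical value $(\Lambda n)^{(d-1)/2}$ by at most $C\Lambda d^2\nu^{(d-3)/2}$. Hence, for any fixed $B'$ and small enough $\nu$,
$$
\sum_kB'^{|k|}|\varepsilon_{nk}|\le C\Lambda(n+1),\qquad \sum_kB'^{|k|}|\varepsilon_{nk}-\varepsilon_k(\Lambda n)|\le C\Lambda, \tag{28}
$$
the second bound holding for $n\le L/3$.

**Lower bound.** Put $B=8/|\zeta|$, take $B'\gg B$, and define
$$
m_n=\max_lB^{-|l-n|/2}|c_l| .
$$
Some $c_l$ with bounded $l$ is of order one. So $m_n\ge{\rm const}\cdot B^{-n/2}$, which dominates all negligible terms when $\Lambda n$ is small.

Let the maximum be attained at $l$. Then $m_l=|c_l|\ge m_n$, and by localization $l$ is far from the cutoff. By eq. (28), the sums in eq. (26) at the indices $l$ and $l-2$ are $O(\nu)|c_l|$. These two equations give $|c_{l+2}|>|c_l|/B$ and, if $l\ge2$, also $|c_{l-2}|>|c_l|/B$.

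If $l\ne n$, the neighbour of $l$ in the direction of $n$ would then give a larger value in the maximum. Hence $m_n=|c_n|$. In particular $|c_0|\asymp1$, and
$$
q_n\equiv c_{n+2}/c_n=\zeta_1g_n+O(\Lambda(n+1)).
$$
We choose $N_0$ so that this holds for $\Lambda n\le4N_0$.

**The ratio.** For $\Lambda n\le2N_0$, divide eq. (26) by $c_n$. Terms with $\Lambda(n+2k)>4N_0$ are negligible. Each remaining ratio $c_{n+2k}/c_n$ is a product of $|k|$ neighbouring factors $q_l^{\pm1}$.

The sequence $g_nZ(\Lambda n)$ satisfies the resulting equation for $q_n$ up to $O(\Lambda)$. This follows from eqs. (27) and (28), together with $g_l=1+O(1/(l+1))$. Therefore $\Delta_n=|q_n-g_nZ(\Lambda n)|$ obeys
$$
\Delta_n\le C\Lambda+\tfrac12\max_{\Lambda l\le4N_0}2^{-|l-n|}\Delta_l,\qquad \Lambda n\le2N_0 .
$$
Take $\Lambda n\le N_0$, and let the maximum be attained at $l$. If $\Lambda l>2N_0$, the maximum is negligible. Otherwise the same inequality at $l$ gives $\Delta_l\le C\Lambda+\Delta_l/2$. In both cases $\Delta_n=O(\Lambda)$, which is eq. (9). ∎

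## Appendix B. Proof of Theorem 2.

Use the eigenbasis of the oscillator of frequency $\Omega_0$, and put $\theta_c=\Omega_0\tau_c$. The initial ground state $\psi^0$ is a squeezed state, with $|\psi^0_n|\asymp(n+1)^{-1/4}e^{-\theta_cn}$ for even $n$. On the left of the jump, the momentum is the positive operator $\mathsf k$ given by
$$
\mathsf k^2=2\epsilon+\frac{\Lambda(\Omega_0^2+\omega^2)}{2\Omega_0}\Big[2\hat n+1\pm\frac{a^2+a^{\dagger2}}{\cosh2\theta_c}\Big],
$$
where the sign is that of $\omega-\Omega_0$.

On the right, $\Psi=\sum t_ny_n(b)|n\rangle$. Here $y_n$ is the outgoing solution of unit flux at the energy $E_n=\epsilon+\Lambda\Omega_0(n+\frac12)$. One-dimensional WKB theory, in the form that is uniform near the top [17], gives
$$
|y_n(b_0)|^2+|\Lambda y_n'(b_0)|^2=e^{(2S(E_n)+o(1))/\Lambda}, \tag{29}
$$
uniformly for bounded $E_n$. Here $S=0$ above the top.

Put $\psi=\Psi(b_0)$ and $\Xi=i\Lambda\Psi'(b_0)$. The matching condition is
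$$
\mathsf k\psi+\Xi=2\sqrt{k_0}\,\psi^0,\qquad k_0^2=2\epsilon+\Lambda\omega . \tag{30}
$$
We have ${\rm Re}(\psi_n^*\Xi_n)=|t_n|^2\ge0$, and $\Xi_n/\psi_n=O(\sqrt n)$ at large $n$. By the Lax–Milgram lemma, eq. (30) has a unique solution in the form domain of $\mathsf k$.

**Upper bound.** We use exponential weights, as in Ref. [16]. Let $\ell(m)$ be bounded, with $|\ell(m+2)-\ell(m)|\le2\theta_c$, and put $\mathsf B=e^{\ell(\hat n)}\mathsf k^2e^{-\ell(\hat n)}$. In the Hermitian part of $\mathsf B$, the off-diagonal entries of $\mathsf k^2$ are multiplied by at most $\cosh2\theta_c$. Since $2\hat n+1-a^2-a^{\dagger2}\ge0$, we get ${\rm Re}\,\mathsf B\ge2\epsilon$. Hence $\|(x+\mathsf B)^{-1}\|\le1/(x+2\epsilon)$ for $x\ge0$. The formula
$$
e^{\ell}\,\mathsf k\,e^{-\ell}=\frac1\pi\int_0^\infty\big[1-x(x+\mathsf B)^{-1}\big]\frac{dx}{\sqrt x} \tag{31}
$$
now shows that the real part of its left side is at least $\sqrt{2\epsilon}$.

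Pairing eq. (30) with $e^{2\ell}\psi$, we obtain
$$
\sqrt{2\epsilon}\,\|e^\ell\psi\|^2+\sum_me^{2\ell(m)}|t_m|^2\le2\sqrt{k_0}\,\|e^\ell\psi\|\,\|e^\ell\psi^0\| .
$$
The choice $\ell(m)=\theta_c\min\{m,n\}$ gives, for all $n$,
$$
|\psi_n|+|t_n|\le C(n+1)^{1/4}e^{-\theta_cn}. \tag{32}
$$

**Lower bound.** Let $\Lambda n$ be bounded. Take $\ell(m)=\theta_cm-\theta_1|m-n|$, made constant beyond an arbitrarily large $m$. Its slope exceeds $\theta_c$ only for $m\le n$, where the entries of $\mathsf k^2$ are bounded. So ${\rm Re}\,\mathsf B\ge\epsilon$ for a small fixed $\theta_1>0$.

The bracket in eq. (31) equals $\mathsf B(x+\mathsf B)^{-1}$. Hence row $n$ of $e^\ell\mathsf ke^{-\ell}$ has bounded norm, and eq. (30) gives
$$
e^{\theta_cn}\big|\Xi_n-2\sqrt{k_0}\,\psi^0_n\big|\le C\sum_me^{-\theta_1|m-n|}\,e^{\theta_cm}|\psi_m| . \tag{33}
$$
It follows that $\Xi_n$ also obeys the bound (32).

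By eq. (32), the terms in eq. (33) with $|m-n|>C\ln(1/\Lambda)$ contribute $O(\Lambda)$ if $C$ is large. On the other hand, $e^{\theta_cn}|\psi^0_n|\ge{\rm const}\cdot\Lambda^{1/4}$ for even $n$. So within $C\ln(1/\Lambda)$ of each such $n$ there is an $m$ with
$$
|\psi_m|+|\Xi_m|\ge{\rm const}\cdot\Lambda^{1/4}e^{-\theta_cm}.
$$

Together with eq. (29), these bounds show that
$$
\Lambda\ln|t_m|^2\le-2\big[\tau_c(E_m-\epsilon)+S(E_m)\big]+o(1)
$$
for bounded $E_m$, and that equality holds on a set of energies that becomes dense as $\Lambda\to0$. Higher energies are controlled by eq. (32). The bracket increases for $E>U_0$. Summation over $m$ gives eq. (14) and the concentration statement. ∎
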